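\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Vector bundles and multiple linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every vector bundle of rank two on $\PP^n$ is obtained by
the Serre construction from a multiple structure on a linear subspace of
codimension two. In particular, a plane in $\PP^4$ carries locally
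complete intersection structures which are not complete intersections.
We also treat bundles of higher rank and families of bundles, and we
reduce the splitting conjecture for bundles of rank two to a statement
about Hankel matrices of constant rank.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Nonreduced schemes have been a source of vector bundles on projective
space since the work of Ferrand \cite{ferrand}, who showed that every
smooth curve in $\PP^3$ supports the zero scheme of a section of a bundle
of rank two. The simplest support one can try is a linear subspace
$\Lambda \subset \PP^n_k$ of codimension two. By a \emph{multiple
structure} on $\Lambda$ we mean a locally Cohen-Macaulay closed subscheme
$Z \subset \PP^n$ with support $\Lambda$. We call $Z$ \emph{subcanonical}
if it is a locally complete intersection and $\omega_Z$ is a twist of
$\cO_Z$. For $n \geq 3$ the Serre construction attaches to such a $Z$ a
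bundle of rank two. The problem we solve in this paper is to determine
which bundles arise in this way. The answer is that all of them do.

Multiple structures are usually studied by building them up one layer at
a time. B\u{a}nic\u{a} and Forster \cite{BF} did this for curves in
threefolds. Manolache classified the multiple structures on $\Lambda$ of
multiplicity at most four \cite{M1}, and described the locally complete
intersection structures on a smooth support up to multiplicity six
\cite{M2}; further lists are in Vatne \cite{vatne}. Without the
Cohen-Macaulay condition, Huneke, Mantero, McCullough and Seceleanu
\cite{HMMS} showed that no finite classification is possible even in
multiplicity three. When the support has dimension at least two,
subcanonical structures have been hard to find; see \cite{HOV} and the
survey \cite{M3}. As far as we know, it was open whether any
indecomposable bundle on $\PP^4$ comes from a multiple plane, and even
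whether a plane in $\PP^4$ carries a locally complete intersection
structure which is not a complete intersection.

Instead of working along $\Lambda$, we work on its complement, which is
the total space of a vector bundle on $\PP^1$. A bundle on such a space
is given by one transition matrix. The main observation is that Nagata's
change of variables, applied to the entries of this matrix, does not
change the bundle (Proposition~\ref{monic}). It follows that the bundle
has a filtration by line bundles (Theorem~\ref{filtration}). From the
filtration we construct, for any bundle $\cE$ of rank $r \geq 2$ on
$\PP^n$ and any large $m$, a set of $r-1$ sections of $\cE(m)$ which are
dependent exactly along $\Lambda$ (Theorem~\ref{main}). The case $r=2$ is
the result announced above.

The construction also works in families, and in characteristic zero the
subcanonical schemes it produces are smoothable
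(section~\ref{families}). Applied to the Horrocks-Mumford bundle, it
gives subcanonical multiple planes in $\PP^4$ which are not complete
intersections (Theorem~\ref{planes}). In section~\ref{hankel} we describe
subcanonical multiple structures by Hankel matrices of constant rank.

One reason for interest in these schemes is Hartshorne's conjecture
\cite{small} that bundles of rank two on $\PP^n$ split for $n \geq 7$.
We do not decide the conjecture, but we show that it is equivalent to its
special case for multiple linear spaces, and hence to an elementary
assertion about matrices of polynomials (Theorem~\ref{equivalence}).

\section{Monic transition matrices} \label{matrices}

In this section and the next, $k$ is an arbitrary field. Let $x,y$ be
homogeneous coordinates on $\PP^1$, and set $u=y/x$ and $t=x/y$. Let $V$
be the total space of a bundle $\bigoplus_{i=1}^q \cO_{\PP^1}(d_i)$. It
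is the union of the two affine spaces
$$
U=\{x \neq 0\}=\Spec A, \qquad U'=\{y \neq 0\}=\Spec A',
$$
where
$$
A=k[u,w_1,\dots,w_q], \qquad A'=k[t,v_1,\dots,v_q], \qquad w_i=u^{d_i}v_i .
$$
The coordinate ring of $U \cap U'$ is $B=k[u,u^{-1},v_1,\dots,v_q]$. We
write $\cO_V(d)$ for the pull-back of $\cO_{\PP^1}(d)$.

\begin{defn}
An element $f \in B$ is \emph{monic of degree $d$} if
$$
f=\alpha u^d+\sum_{j<d} f_j(v)\,u^j \qquad \text{with } \alpha \in k^* .
$$
Equivalently, $t^d f$ lies in $A'$ and is congruent modulo $t$ to a
nonzero constant.
\end{defn}

For a positive integer $N$, let $\sigma=\sigma_N$ be the
$k$-automorphism of $B$ defined by
$$
\sigma(u)=u, \qquad \sigma(v_i)=v_i+u^{N^i} \quad (1 \leq i \leq q).
$$
This is the substitution in Nagata's proof of the normalization lemma
\cite{nagata}, \S 14. Its use for making the entries of a unimodular row
monic is familiar from the solution of Serre's problem \cite{lam}. It
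sends a monomial $u^{a_0}v_1^{a_1}\cdots v_q^{a_q}$ to a monic element of
degree
$$
a_0+a_1N+\dots+a_qN^q .
$$
For any finite set of distinct monomials these degrees are distinct when
$N$ is large. Thus, if $f \in B$ is nonzero, then $\sigma_N(f)$ is monic
for all $N \gg 0$.

Let $\cE$ be a vector bundle of rank $r$ on $V$. By the theorem of
Quillen and Suslin \cite{quillen}, \cite{suslin}, vector bundles on an
affine space over a field are trivial. So we may choose bases
$e=(e_1,\dots,e_r)$ of $\cE|_U$ and $e'=(e'_1,\dots,e'_r)$ of
$\cE|_{U'}$. On $U \cap U'$ they are related by
$$
e=e'g, \qquad g \in \GL_r(B).
$$
Fix an integer $c \geq 1$ such that $u^c g$ and $u^c g^{-1}$ have entries
in $A$. Then take $N$ so large that $\sigma$ makes every nonzero entry of
$g$ monic, and that $N^i+d_i \geq 2c$ for all $i$. Since
$$
\sigma(w_i)=w_i+u^{N^i+d_i},
$$
the automorphism $\sigma$ maps $A$ into itself and induces the identity
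on $A/u^{2c}A$. Hence the matrix
$$
\sigma(g)-g=u^{-c}\bigl(\sigma(u^c g)-u^c g\bigr)
$$
has entries in $u^cA$, while $g^{-1}$ and $\sigma(g)^{-1}=\sigma(g^{-1})$
have entries in $u^{-c}A$. It follows that both
\begin{align*}
h&=g^{-1}\sigma(g)=1+g^{-1}\bigl(\sigma(g)-g\bigr), \\
h^{-1}&=\sigma(g)^{-1}g=1-\sigma(g)^{-1}\bigl(\sigma(g)-g\bigr)
\end{align*}
have entries in $A$. Therefore $eh$ is again a basis of $\cE|_U$, and
$eh=e'\sigma(g)$. This proves:

\begin{prop} \label{monic}
Every vector bundle on $V$ has bases $e$ over $U$ and $e'$ over $U'$ such
that all the nonzero entries of the matrix $g$ defined by $e=e'g$ are
monic.
\end{prop}

\begin{thm} \label{filtration}
Every vector bundle $\cE$ of rank $r$ on $V$ has a filtration by
subbundles
$$
0=\cE_0 \subset \cE_1 \subset \dots \subset \cE_r=\cE
$$
with $\cE_i/\cE_{i-1} \cong \cO_V(a_i)$ for some integers $a_i$.
\end{thm}

\begin{proof}
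Choose bases as in Proposition~\ref{monic}, and let $d$ be the largest
degree of a nonzero entry in the first column of $g$. Then
$$
t^d e_1=\sum_j (t^d g_{j1})\,e'_j
$$
extends to a section of $\cE$ over $U'$. Along the divisor $t=0$ its
coordinates are constants, not all zero. At the other points of $U'$ it
does not vanish because $e_1$ is part of a basis. The sections $x^d e_1$
over $U$ and $y^d(t^d e_1)$ over $U'$ therefore glue to a nowhere
vanishing section of $\cE \otimes \cO_V(d)$. This gives a subbundle
$\cE_1 \cong \cO_V(-d)$, and we conclude by induction on the rank,
applied to $\cE/\cE_1$.
\end{proof}

\begin{remark}
When all the $d_i$ are zero, the theorem says that every vector bundle on
the projective line over $k[v_1,\dots,v_q]$ has a filtration by line
bundles. Hanna \cite{hanna} proved this for the projective line over a
Euclidean domain, which covers $q=1$. When all the $d_i$ are negative,
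filtrations of holomorphic bundles near the zero section were obtained by
Ballico, Gasparim and K\"oppe \cite{BGK}. We will need the theorem for
positive $d_i$.
\end{remark}

\section{Existence of multiple structures with a given bundle}
\label{existence}

Let $n \geq 2$, let $x,y,z_1,\dots,z_{n-1}$ be homogeneous coordinates on
$\PP^n$, and let $\Lambda$ be the linear subspace $x=y=0$. Projection
from $\Lambda$ identifies $W=\PP^n \setminus \Lambda$ with the total
space of $\cO_{\PP^1}(1)^{n-1}$. In the notation of
section~\ref{matrices} we have $w_i=z_i/x$ and $v_i=z_i/y$.

Let $\cE$ be a vector bundle of rank $r \geq 2$ on $\PP^n$, and let
$\cE_\bullet$ be a filtration of $\cE|_W$ as in Theorem~\ref{filtration}.
Since $U$ and $U'$ are affine, there are sections
$$
f_i \in \mathrm{H}^0(U,\cE_i), \qquad f'_i \in \mathrm{H}^0(U',\cE_i)
$$
whose images generate $\cE_i/\cE_{i-1}$ over $U$ and $U'$ respectively.
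For all $m \gg 0$, the product $x^m f_i$ extends to a section of
$\cE_i(m)$ over $W$ which vanishes along $x=0$, and $y^m f'_i$ extends to
a section of $\cE_i(m)$ over $W$ which vanishes along $y=0$. We set
\begin{equation} \label{sections}
s_i=x^m f_i+y^m f'_{i+1}, \qquad 1 \leq i \leq r-1 .
\end{equation}

These sections are linearly independent at every point of $W$. Indeed,
over $U'$ the section $s_i$ lies in $\cE_{i+1}(m)$ and generates the
quotient $(\cE_{i+1}/\cE_i)(m)$. A point of $W$ outside $U'$ has $y=0$
and $x \neq 0$. There $s_i=x^m f_i$, and the $f_i$ are independent.

As $\Lambda$ has codimension two, the $s_i$ extend to sections of
$\cE(m)$ over $\PP^n$. Let $Z$ be their dependency scheme, that is, the
zero scheme of $s_1 \wedge \dots \wedge s_{r-1}$. Its support is
contained in $\Lambda$.

If $Z$ were empty, $\cE(m)$ would be an extension of a line bundle by
$\cO_{\PP^n}^{\,r-1}$. Since $n \geq 2$ the extension would split, and we
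would have $\mathrm{H}^0(\cE^\vee(-m)) \neq 0$. This is false for
$m \gg 0$, so $Z$ is not empty.

Now $Z$ is defined locally by the maximal minors of an $r \times (r-1)$
matrix, so each of its components has codimension at most two. Hence its
support is all of $\Lambda$. By the Hilbert-Burch theorem
(\cite{eisenbud}, Theorem 20.15), when these minors vanish in codimension
two the matrix is a free resolution of the ideal they generate. In
particular $Z$ is locally Cohen-Macaulay. We have arrived at our main
result.

\begin{thm} \label{main}
Let $\cE$ be a vector bundle of rank $r \geq 2$ on $\PP^n$, $n \geq 2$,
and let $\Lambda$ be a linear subspace of codimension two. There is an
integer $m_0$ such that for every $m \geq m_0$ there is an exact sequence
$$
0 \to \cO_{\PP^n}^{\,r-1} \to \cE(m) \to \cI_Z(c_1(\cE)+rm) \to 0
$$
in which $Z$ is a multiple structure on $\Lambda$.
\end{thm}

When $r=2$, the scheme $Z$ is the zero scheme of one section, and its
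normal bundle is $\cE(m)|_Z$. Adjunction gives:

\begin{corollary} \label{ranktwo}
Let $\cE$ be a bundle of rank two on $\PP^n$ with Chern classes $c_1$,
$c_2$. For every $m \gg 0$, the bundle $\cE(m)$ has a section whose zero
scheme $Z$ is a subcanonical multiple structure on $\Lambda$, with
$$
\deg Z=m^2+c_1m+c_2, \qquad \omega_Z \cong \cO_Z(c_1+2m-n-1).
$$
\end{corollary}

\begin{remark}
Suppose $n=3$ and $c_1=0$. On the complement of any given line, $\cE$ is
then defined by a triangular transition matrix
$$
\begin{pmatrix} u^m & \rho \\ 0 & u^{-m} \end{pmatrix},
\qquad \rho \in k[u,u^{-1},v_1,v_2].
$$
Atiyah and Ward \cite{AW} use matrices of this shape to describe
instantons, away from the curve on which a chosen section of $\cE(m)$
vanishes. The corollary shows that this curve can always be taken to be
supported on the twistor line at infinity.
\end{remark}

\section{Families of multiple structures} \label{families}

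From now on $k$ is algebraically closed. We will twice use the following
standard fact. Suppose $T$ is smooth, and $r-1$ sections of a bundle of
rank $r$ on $\PP^n \times T$ are dependent in codimension exactly two on
every fibre over $T$. Then their dependency scheme is flat over $T$,
because it is Cohen-Macaulay of codimension two and its fibres have
dimension $n-2$.

Consider first a bundle $\cE$ of rank $r \geq 2$ on
$\PP^n \times \Aff^p$. The open set $W \times \Aff^p$ is the total space
of $\cO_{\PP^1}(1)^{n-1} \oplus \cO_{\PP^1}^{\,p}$, so
Theorem~\ref{filtration} applies to it. For $m \gg 0$,
formula~(\ref{sections}) gives $r-1$ sections of $\cE(m)$ which are
independent outside $\Lambda \times \Aff^p$. The bundle $\cE$ is a
quotient of a sum of copies of $\cO(-a)$ for some $a$, so
$\mathrm{H}^0(\cE_\tau^\vee(-m))=0$ for all $\tau \in \Aff^p$ once $m>a$.
As in section~\ref{existence}, the sections are then dependent along
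$\Lambda$ in every fibre. Thus:

\begin{prop} \label{affinefamily}
Let $\cE$ be a bundle of rank $r \geq 2$ on $\PP^n \times \Aff^p$. For
every $m \gg 0$ there are $r-1$ sections of $\cE(m)$ whose dependency
scheme is a flat family, parametrized by $\Aff^p$, of multiple structures
on $\Lambda$.
\end{prop}

Over a general base we can at least bound the twist.

\begin{prop} \label{uniform}
Let $T$ be a scheme of finite type over $k$, and let $\cE$ be a bundle of
rank $r \geq 2$ on $\PP^n \times T$. Then Theorem~\ref{main} holds with
the same $m_0$ for all the bundles $\cE_\tau$, $\tau \in T(k)$.
\end{prop}

\begin{proof}
By noetherian induction we may assume $T$ is integral, and we may replace
it by a nonempty affine open subset. Apply Theorem~\ref{filtration} over
the function field of $T$. After shrinking $T$, the filtration is defined
on $W \times T$, and the sections $f_i$ and $f'_i$ are defined on
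$U \times T$ and $U' \times T$, where they generate the successive
quotients. The sections~(\ref{sections}) then exist on $\PP^n \times T$
for all $m \gg 0$, and are independent on $W \times T$. As before,
$\mathrm{H}^0(\cE_\tau^\vee(-m))=0$ for all $\tau$ when $m$ is large.
\end{proof}

Finally, the schemes we have constructed are limits of ordinary
dependency loci.

\begin{prop} \label{smoothable}
Let $Z$ be as in Theorem~\ref{main}. Every dependency scheme of $r-1$
sections of $\cE(m)$ which has codimension two specializes to $Z$ in a
flat family. If $r=2$, $k$ has characteristic zero and $m \gg 0$, then
$Z$ is a flat limit of smooth subschemes of $\PP^n$.
\end{prop}

\begin{proof}
Let $s_i$ be the sections defining $Z$, and $s'_i$ the other set of
sections. The values of $\tau$ for which the sections
$(1-\tau)s_i+\tau s'_i$ are independent outside a set of codimension at
least two form an open subset of $\Aff^1$ containing $0$ and $1$. For
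these values the dependency locus is not empty, since
$c_2(\cE(m))=\deg Z \neq 0$. So the dependency schemes form a flat
family. For the last statement, take $m$ so large that $\cE(m)$ is
generated by global sections. By generic smoothness, a general section
then has a smooth zero scheme of codimension two.
\end{proof}

\section{Multiple structures which are not complete intersections}
\label{nonci}

The following lemma is well known (\cite{OSS}, I.5.2). We include a proof
valid in all characteristics.

\begin{lemma} \label{split}
Let $\cE$ be a bundle of rank two on $\PP^n$, $n \geq 3$, with a section
$s$ whose zero scheme $Z$ has codimension two. Then $Z$ is a complete
intersection if and only if $\cE$ splits.
\end{lemma}

\begin{proof}
If $\cE$ splits, the two components of $s$ define $Z$. Conversely,
suppose the ideal of $Z$ is generated by forms $F_1$ and $F_2$. Since
line bundles on $\PP^n$ have no first cohomology, the exact sequence
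$$
0 \to \cO_{\PP^n} \xrightarrow{s} \cE \xrightarrow{s \wedge}
\cI_Z(c_1(\cE)) \to 0
$$
shows that $F_i=s \wedge \xi_i$ for sections $\xi_i$ of suitable twists
of $\cE$. At a point of $Z$, both $F_1,F_2$ and the two coordinates of
$s$ are minimal generators of $\cI_Z$. Hence $\xi_1,\xi_2$ are a basis at
that point. So the form $\xi_1 \wedge \xi_2$ has no zero on $Z$. As
$\dim Z \geq 1$, it is a nonzero constant, and $\xi_1,\xi_2$ split $\cE$.
\end{proof}

Horrocks and Mumford \cite{HM} constructed an indecomposable bundle of
rank two on $\PP^4_{\mathbb{C}}$ with $c_1=-1$ and $c_2=4$. Tango
\cite{tango} constructed an indecomposable bundle of rank two on $\PP^5$
in characteristic two. Applying Corollary~\ref{ranktwo},
Proposition~\ref{smoothable} and the lemma, we obtain:

\begin{thm} \label{planes}
For every $m \gg 0$, a plane in $\PP^4_{\mathbb{C}}$ carries a locally
complete intersection structure $Z$ with
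$$
\deg Z=m^2-m+4, \qquad \omega_Z \cong \cO_Z(2m-6),
$$
which is a flat limit of smooth surfaces and is not a complete
intersection.

In characteristic two, a linear subspace $\PP^3 \subset \PP^5$ carries
subcanonical structures which are not complete intersections.
\end{thm}

\begin{remark}
A question going back to Peskine (see \cite{EH}) asks whether split
bundles of rank two on $\PP^3$ can specialize to an indecomposable bundle
in characteristic zero. Mohan Kumar \cite{kumar} showed that they can in
positive characteristic. By Proposition~\ref{affinefamily} and
Lemma~\ref{split}, any such family over $\Aff^1$ comes from a flat family
of subcanonical structures on a fixed line, in which the general member
is a complete intersection and the special member is not.
\end{remark}

\section{Hankel matrices} \label{hankel}

In this section $n \geq 3$. We describe the subcanonical structures on
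$\Lambda$ by Macaulay's inverse systems with parameters. Let
$S=k[z_1,\dots,z_{n-1}]$ and $R=S[x,y]$, and let $\epsilon$ be an
integer.

\begin{defn}
An \emph{array of weight $\epsilon$} is a family
$\varphi=(\varphi_{ij})_{i,j \geq 0}$ of forms
$\varphi_{ij} \in S_{i+j-\epsilon}$, of which finitely many, and at least
one, are nonzero. Its \emph{Hankel matrix} $H_\varphi$ has rows and
columns indexed by pairs of nonnegative integers, and its entry in row
$(i,j)$ and column $(i',j')$ is $\varphi_{i+i',\,j+j'}$. For
$p \in k^{n-1}$ we denote by $r_\varphi(p)$ the rank of $H_\varphi(p)$.
\end{defn}

An array defines an $S$-linear map $\lambda \colon R \to S$ of degree
$-\epsilon$, with $\lambda(x^iy^j)=\varphi_{ij}$. Let
$$
J=\{F \in R : \lambda(FR)=0\}, \qquad D=R/J,
$$
and let $Z_\varphi$ be the subscheme defined by the homogeneous ideal
$J$. Choose $l$ with $(x,y)^l \subseteq J$, and let $M=R/(x,y)^l$, a free
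$S$-module of finite rank. The nonzero part of $H_\varphi$ is the matrix
of the bilinear form $\lambda(FG)$ on $M$, and $D$ is the image of the
corresponding map $M \to \Hom_S(M,S)$. In particular $D$ is a nonzero
torsion-free $S$-module. So $J$ is saturated and $Z_\varphi$ has support
$\Lambda$.

Suppose $r_\varphi$ has the constant value $\mu$ on an open subset
$\Omega$ of $\Spec S$. Over $\Omega$ the module $D$ is then a subbundle
of rank $\mu$ of $\Hom_S(M,S)$, and its fibre at $p$ is the quotient of
$M \otimes k(p)$ by the kernel of $H_\varphi(p)$. The bilinear form is
nondegenerate on this quotient. Hence
\begin{equation} \label{duality}
D(\epsilon) \to \Hom_S(D,S), \qquad F \mapsto F\lambda,
\end{equation}
is an isomorphism over $\Omega$.

\begin{prop} \label{arrays}
The subcanonical structures $Z$ on $\Lambda$ with $\deg Z=\mu$ and
$\omega_Z \cong \cO_Z(\epsilon+1-n)$ are exactly the schemes $Z_\varphi$,
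where $\varphi$ is an array of weight $\epsilon$ such that
$r_\varphi(p)=\mu$ for all $p \neq 0$. For such an array, $Z_\varphi$ is
a complete intersection if and only if $r_\varphi(0)=\mu$.
\end{prop}

\begin{proof}
For a subscheme $Z$ with support $\Lambda$, projection from the line
$z_1=\dots=z_{n-1}=0$ gives a finite morphism $\pi \colon Z \to \Lambda$.
It is flat exactly when $Z$ is locally Cohen-Macaulay, and then
$$
\pi_*\omega_Z \cong \mathcal{H}om(\pi_*\cO_Z,\cO_\Lambda(1-n)).
$$
We also use Serre's theorem that a Gorenstein ideal of codimension two in
a regular local ring is generated by two elements (\cite{eisenbud},
Corollary 21.20), and its graded version.

Suppose $r_\varphi(p)=\mu$ for all $p \neq 0$, and let $Z=Z_\varphi$. By
the discussion above, $\pi$ is flat of degree $\mu$, and (\ref{duality})
gives $\omega_Z \cong \cO_Z(\epsilon+1-n)$. So $Z$ is Gorenstein, and
therefore a locally complete intersection.

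Conversely, let $Z$ be subcanonical with the stated invariants. A
generator of $\omega_Z(n-1-\epsilon)$ is a homomorphism
$\ell \colon \pi_*\cO_Z \to \cO_\Lambda(-\epsilon)$ for which the pairing
$\ell(FG)$ is perfect. Put
$$
\varphi_{ij}=\ell(x^iy^j) \in
\mathrm{H}^0(\cO_\Lambda(i+j-\epsilon))=S_{i+j-\epsilon}.
$$
The monomials $x^iy^j$ span every fibre of $\pi_*\cO_Z$. Since the
pairing is perfect, $r_\varphi(p)=\mu$ for all $p \neq 0$, and a form
lies in $J$ if and only if it is zero on $Z$. Thus $Z=Z_\varphi$.

It remains to prove the last assertion. If $r_\varphi(0)=\mu$, we may
take $\Omega=\Spec S$. Then $D$ is free over $S$ and is a graded
Gorenstein ring, so $J$ is generated by two forms.

Suppose instead that $Z_\varphi$ is a complete intersection. Since $J$ is
saturated, $D$ is a complete intersection ring. So it is free over $S$,
and $\Hom_S(D,S)$ is a free $D$-module with a homogeneous generator
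$\lambda_0$. Write $\lambda=F\lambda_0$ with $F$ homogeneous. As
(\ref{duality}) is an isomorphism away from the origin, $F$ has no zero
on $Z_\varphi$. Since $\dim Z_\varphi \geq 1$, the form $F$ is a nonzero
constant, and (\ref{duality}) is an isomorphism everywhere. Ignoring
degrees, $H_\varphi$ is thus the composition
$$
M \to D \cong \Hom_S(D,S) \to \Hom_S(M,S)
$$
of a split surjection and a split injection. Its rank at the origin is
therefore $\mu$.
\end{proof}

\begin{example}
Take $n=3$ and $\epsilon=0$, with $\varphi_{10}=z_1$, $\varphi_{01}=z_2$
and all other entries zero. The nonzero part of $H_\varphi$ is
$$
\begin{pmatrix} 0&z_1&z_2 \\ z_1&0&0 \\ z_2&0&0 \end{pmatrix}.
$$
It has rank two away from the origin and rank zero at the origin. The
scheme $Z_\varphi$ is a double line of genus $-1$, and the corresponding
bundle is a twist of a null correlation bundle.
\end{example}

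\section{The splitting conjecture} \label{conjecture}

We recall the Serre construction (\cite{stable}, \S 1, and \cite{OSS},
I.5.1). If $n \geq 3$ and $Z \subset \PP^n$ is a locally complete
intersection of codimension two such that $\omega_Z$ is a twist of
$\cO_Z$, then $Z$ is the zero scheme of a section of a bundle of rank
two.

\begin{thm} \label{equivalence}
For a given $n \geq 3$ the following are equivalent:
\begin{enumerate}
\item every vector bundle of rank two on $\PP^n$ splits;
\item every subcanonical multiple structure on a linear subspace of
codimension two in $\PP^n$ is a complete intersection;
\item if the Hankel matrix of an array in $n-1$ variables has constant
rank on $k^{n-1} \setminus \{0\}$, then it has the same rank at the
origin.
\end{enumerate}
\end{thm}

\begin{proof}
The Serre construction and Lemma~\ref{split} show that (1) implies (2).
Corollary~\ref{ranktwo} and Lemma~\ref{split} show that (2) implies (1).
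The equivalence of (2) and (3) is Proposition~\ref{arrays}.
\end{proof}

\begin{remark}
Vatne (\cite{vatne}, Theorem 4.4) gave a different translation of (1)
into the language of multiple structures. There the bundle appears as the
nilradical of a triple structure on $\PP^n$ inside a larger projective
space, and one asks whether this triple structure contains a double one.
Condition (2), by contrast, is the complete intersection problem in
codimension two itself, restricted to schemes with linear support.
\end{remark}

\begin{remark}
For bundles of rank $r \geq 3$, Theorem~\ref{main} concerns dependency
loci of codimension two. One may also ask for a single section of
$\cE(m)$ whose zero set is a linear subspace of codimension $r$.
Manolache \cite{M3} showed that a double or triple plane in $\PP^5$ is
never the zero scheme of a section of an indecomposable bundle of rank
three. Our argument depends on covering the complement of $\Lambda$ by
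just two affine spaces, and we leave this question open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} M.~F. Atiyah and R.~S. Ward, \emph{Instantons and algebraic
geometry}, Comm. Math. Phys. \textbf{55} (1977), 117--124.

\bibitem{BGK} E. Ballico, E. Gasparim and T. K\"oppe, \emph{Vector
bundles near negative curves: moduli and local Euler characteristic},
Comm. Algebra \textbf{37} (2009), 2688--2713.

\bibitem{BF} C. B\u{a}nic\u{a} and O. Forster, \emph{Multiplicity
structures on space curves}, Contemp. Math. \textbf{58} (1986), 47--64.

\bibitem{eisenbud} D. Eisenbud, \emph{Commutative algebra with a view
toward algebraic geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem{EH} Ph. Ellia and R. Hartshorne, \emph{Smooth specializations of
space curves: questions and examples}, in Commutative algebra and
algebraic geometry (Ferrara), Dekker, 1999, 53--79.

\bibitem{ferrand} D. Ferrand, \emph{Courbes gauches et fibr\'es de rang
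2}, C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975), 345--347.

\bibitem{hanna} C.~C. Hanna, \emph{Subbundles of vector bundles on the
projective line}, J. Algebra \textbf{52} (1978), 322--327.

\bibitem{small} R. Hartshorne, \emph{Varieties of small codimension in
projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

\bibitem{stable} R. Hartshorne, \emph{Stable vector bundles of rank 2 on
$\PP^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem{HM} G. Horrocks and D. Mumford, \emph{A rank 2 vector bundle on
$\PP^4$ with 15,000 symmetries}, Topology \textbf{12} (1973), 63--81.

\bibitem{HOV} K. Hulek, C. Okonek and A. Van de Ven,
\emph{Multiplicity-2 structures on Castelnuovo surfaces}, Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 427--448.

\bibitem{HMMS} C. Huneke, P. Mantero, J. McCullough and A. Seceleanu,
\emph{Multiple structures with arbitrarily large projective dimension
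supported on linear subspaces}, arXiv:1301.4147.

\bibitem{lam} T.~Y. Lam, \emph{Serre's problem on projective modules},
Springer, 2006.

\bibitem{M1} N. Manolache, \emph{Codimension two linear varieties with
nilpotent structures}, Math. Z. \textbf{210} (1992), 573--579.

\bibitem{M2} N. Manolache, \emph{Multiple structures on smooth support},
Math. Nachr. \textbf{167} (1994), 157--202.

\bibitem{M3} N. Manolache, \emph{Cohen-Macaulay nilpotent schemes},
arXiv:math/0312514.

\bibitem{kumar} N. Mohan Kumar, \emph{Smooth degeneration of complete
intersection curves in positive characteristic}, Invent. Math.
\textbf{104} (1991), 313--319.

\bibitem{nagata} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector
bundles on complex projective spaces}, Progress in Math. 3,
Birkh\"auser, 1980.

\bibitem{quillen} D. Quillen, \emph{Projective modules over polynomial
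rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem{suslin} A.~A. Suslin, \emph{Projective modules over polynomial
rings are free}, Dokl. Akad. Nauk SSSR \textbf{229} (1976), 1063--1066.

\bibitem{tango} H. Tango, \emph{On morphisms from projective space
$\PP^n$ to the Grassmann variety $\mathrm{Gr}(n,d)$}, J. Math. Kyoto
Univ. \textbf{16} (1976), 201--207.

\bibitem{vatne} J.~E. Vatne, \emph{Multiple structures},
arXiv:math/0210042.

\end{thebibliography}

\end{document}
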